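\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{Proposition}{Statement}
\newtheorem{Lem}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{MainDef}{Definition}
\newtheorem{Rem}{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\SSS}{\mathcal S}

\title{Odd colorings with $\Delta+3$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring of a graph is called \textit{odd} if every non-isolated vertex sees some color an odd number of times in its neighborhood. Caro, Petru\v{s}evski and \v{S}krekovski conjectured that $\Delta+1$ colors suffice for such a coloring whenever the maximum degree $\Delta$ is at least $3$. The best earlier bounds were $\Delta+O(\log\Delta)$ and $\lfloor 3\Delta/2\rfloor+2$.

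We prove that every graph has an odd coloring with $\Delta+3$ colors, and with $\Delta+2$ colors if $\Delta$ is odd. The first bound is attained by the $5$-cycle. We also prove that lists of size $\max\{d(v)+1,66\}$ always suffice, which gives the conjecture itself for all $\Delta\geq 65$.
\end{abstract}

\section*{Introduction}

All graphs are finite and simple. We write $N(v)$ for the neighborhood of a vertex $v$, $d(v)$ for its degree, and $\Delta$ for the maximum degree. For a vertex set $X$, the induced subgraph is $G[X]$ and its number of edges is $e(X)$.

Brooks' Theorem [1] and the greedy bound $\Delta+1$ say nothing about how the colors are distributed in a neighborhood. Dynamic colorings [3] were introduced to exclude monochromatic neighborhoods. Gravin [4] showed that the $\Delta$-coloring in Brooks' Theorem can be chosen so that every vertex of degree at least $p=O(c^4)$ sees $c$ colors. He exempted the vertices of small degree, because they act as hyperedges and can force many additional colors. This raises the question of which conditions can be imposed on \textit{all} neighborhoods while the number of colors stays near $\Delta$. The following condition, due to Petru\v{s}evski and \v{S}krekovski [5], has become a standard test case.

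\begin{MainDef}
A set of colored vertices is \textit{oddly colored} if some color occurs on it an odd number of times. A proper coloring of $G$ is \textit{odd} if every nonempty neighborhood is oddly colored. The least number of colors in an odd coloring is denoted by $\chi_o(G)$.
\end{MainDef}

Caro, Petru\v{s}evski and \v{S}krekovski [6] conjectured that $\chi_o(G)\leq\Delta+1$ for every connected graph with $\Delta\geq3$. They proved this for $\Delta=3$, and obtained the bound $2\Delta$ in general. Cho, Choi, Kwon and Park [7] lowered it to $2\Delta-1$. Dai, Ouyang and Pirot [8] proved the bounds $\lfloor3\Delta/2\rfloor+2$ and $\Delta+O(\log\Delta)$. For the stronger notion of a proper conflict-free coloring, in which some color must occur exactly once in each neighborhood, the papers [9], [10] and [12] led to the same bound $\Delta+O(\log\Delta)$. Liu and Reed [11] obtained $\Delta+1$ for nearly regular graphs of large degree. None of these results gives $\Delta+O(1)$ for all graphs. Our main theorem does, with the best constant that is valid for every $\Delta$.

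\begin{theorem}\label{t1}
Let $G$ be a graph and $q$ an integer. Suppose that all degrees in $G$ are at most $q-1$ and all positive even degrees are at most $q-3$. Then $G$ has an odd $q$-coloring. In particular, $\chi_o(G)\leq\Delta+3$ for every graph, and $\chi_o(G)\leq\Delta+2$ if $\Delta$ is odd.
\end{theorem}

The second theorem removes the remaining two colors as soon as $\Delta\geq65$. It holds for lists whose sizes depend only on the individual degrees.

\begin{theorem}\label{t2}
Let every vertex $v$ of a graph $G$ have a list $L(v)$ of colors. Then $G$ has an odd coloring from these lists in each of the following cases:\\
1) $|L(v)|\geq d(v)+11$ for all $v$;\\
2) $|L(v)|\geq\max\{d(v)+1,\,66\}$ for all $v$.
\end{theorem}

Kashima, \v{S}krekovski and Xu (see [13]) asked whether lists of size $d(v)+O(1)$ suffice for proper conflict-free coloring. Case 1) answers the corresponding question for odd coloring.

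\begin{corollary}
The conjecture of Caro, Petru\v{s}evski and \v{S}krekovski is true for every $\Delta\geq65$. For every smaller $\Delta$ it is true up to two additional colors, and up to one if $\Delta$ is odd.
\end{corollary}

We do not settle the exact conjecture for $4\leq\Delta\leq64$, and our proofs do not extend to proper conflict-free colorings.

Theorem \ref{t1} is proved by choosing a vertex set that minimizes a potential. This method goes back to Lov\'asz [2] and is also the first step in [4]; see [14] for its other uses around Brooks' Theorem. The new point is a potential that also charges for isolated vertices and for neighborhoods lying entirely inside the set. Treating a graph together with a hypergraph follows [8] and [9]. The proof of Theorem \ref{t2} combines a Lov\'asz partition with Rosenfeld's counting argument [15], [16], which was applied to conflict-free colorings in [9]. It also uses an observation from [8]: a vertex that sees few colors an odd number of times has many free colors.

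\section*{Main theorem proof}

\begin{Rem}
In an odd coloring of $C_5$ all five vertices have different colors, so the bound $\Delta+3$ is attained. The graph $K_{\Delta+1}$ shows that the bound $\Delta+1$ in the corollary cannot be lowered.
\end{Rem}

\begin{Rem}\label{r2}
We use three simple facts throughout. A set of odd size is always oddly colored. If all vertices of a set but one are colored, then at most one color of the last vertex prevents the set from being oddly colored. Finally, a set is oddly colored if its vertices with colors from some fixed palette form an oddly colored set.
\end{Rem}

The induction requires a more general statement.

\begin{Def}
A \textit{system} is a triple $(G,C,\HH)$, where $G$ is a graph, $C\subseteq V(G)$, and $\HH$ is a finite family of nonempty vertex sets, with repetitions allowed. The \textit{load} of a vertex is
$$\ell(v)=d(v)+|\{H\in\HH: v\in H\}|.$$
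The system is \textit{$q$-admissible} if $\ell(v)\leq q-1$ for all $v$ and $\ell(v)\leq q-3$ for all $v\in C$.
\end{Def}

\begin{Def}
In a coloring of a system, a vertex $v\in C$ is \textit{defective} if $N(v)$ is nonempty and not oddly colored. A proper coloring is \textit{good} if all members of $\HH$ are oddly colored, and the defective vertices can be listed as $u_1,\dots,u_m$ and assigned sets $H_1,\dots,H_m\in\HH$ so that
\begin{equation}\label{chain}
u_j\in H_j\ \text{ for all } j,\qquad u_j\notin H_k\ \text{ for } k<j.
\end{equation}
\end{Def}

The reason for tolerating defective vertices is the following. During the induction, $H_j$ will come from the neighborhood of a removed vertex with a spare color. That vertex can repair $u_j$, and \eqref{chain} gives an order in which the repairs do not interfere.

\begin{Lem}\label{l1}
Every $q$-admissible system has a good $q$-coloring.
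\end{Lem}

If $\HH$ is empty, a good coloring has no defective vertices. So Theorem \ref{t1} follows by taking for $C$ the set of vertices of positive even degree.

Suppose that Lemma \ref{l1} is false. Among all counterexamples, for all $q$, choose one with the least number $n$ of vertices and then with the least $|C|+|\HH|$.

\begin{Proposition}\label{p1}
Every member of $\HH$ has even size. Every vertex of $C$ has even degree, and this degree is at least $4$. The set $C$ is nonempty, so $q\geq7$.
\end{Proposition}

\begin{proof}
A set of odd size could be dropped from $\HH$, and a vertex of odd or zero degree could be dropped from $C$. If $C$ were empty, greedy coloring would succeed, since at most $\ell(v)$ colors are ever forbidden at $v$.

It remains to exclude a vertex $v\in C$ of degree $2$. Delete $v$, remove its neighbors from $C$, delete the members of $\HH$ containing $v$, and add $N(v)$ to $\HH$. No load increases, so the new system has a good coloring. The set $N(v)$ is assigned to no defective vertex, because it is disjoint from the new set $C$. Now color $v$ properly, so that the deleted sets and the neighborhoods of its two neighbors become oddly colored. At most $\ell(v)+2\leq q-1$ colors are forbidden. The result is a good coloring of the original system, a contradiction.
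\end{proof}

The rest of the proof has two parts. In the first we choose a set $X$ that will receive the colors $1,2,3,4$, and reduce everything to a lemma about coloring $X$ (Lemma \ref{l2}). The second part proves that lemma.

\section*{The first part.}

For $X\subseteq V(G)$, let $\SSS(X)$ be the family, with repetitions, consisting of
\begin{itemize}
\item the sets $H\in\HH$ with $H\subseteq X$, and
\item the sets $N(y)$ with $y\in C\setminus X$ and $N(y)\subseteq X$.
\end{itemize}
All these sets have even size. A component of $G[X]$ that is contained in $C$ is called \textit{bare} if it is $K_1$ or $C_5$, and a \textit{pair} if it is $K_2$. Let $b(X)$ be the number of bare components and $p(X)$ the number of pairs. Put $\varepsilon=1/(50n)$ and
\begin{multline*}
\Phi(X)=e(X)+|\SSS(X)|+(1+11\varepsilon)\,b(X)+2\varepsilon\,p(X)\\
-\tfrac72\,|X\setminus C|-(3-10\varepsilon)\,|X\cap C|.
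\end{multline*}
Fix a set $X$ minimizing $\Phi$.

For any vertex $v$, inside or outside $X$, put $X^+=X\cup\{v\}$ and $X^-=X\setminus\{v\}$, and define the following numbers:
\begin{itemize}
\item $t(v)=|N(v)\cap X|$;
\item $f(v)$ is the number of bare components of $G[X^-]$ containing a neighbor of $v$;
\item $h(v)$ is the number of members of $\SSS(X^+)$ containing $v$;
\item $i(v)=1$ if $v\in C$ and $N(v)\subseteq X$, and $i(v)=0$ otherwise;
\item $\beta(v)=1$ if $v$ lies in a bare component of $G[X^+]$, and $\beta(v)=0$ otherwise;
\item $\kappa(v)=p(X^+)-p(X^-)$.
\end{itemize}
The main quantity is the \textit{gain}
$$g(v)=t(v)-f(v)+h(v).$$
We omit the argument $v$ when it is clear. By Statement \ref{p1}, $i=1$ implies $t\geq4$. If $\beta=1$, then $f=0$, $t\in\{0,2\}$ and $i=0$. If $v$ lies in a pair of $G[X^+]$, then $t=f=\kappa=1$. Otherwise $-(t-f)\leq\kappa\leq0$.

We have $|\SSS(X^+)|-|\SSS(X^-)|=h-i$ and $b(X^+)-b(X^-)=\beta-f$. Hence $\Phi(X^+)-\Phi(X^-)$ equals
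\begin{align}
&g-\tfrac72+\varepsilon(2\kappa-11f) &&\text{if } v\notin C,\label{mA}\\
&(g-i+\beta-3)+\varepsilon(10+11\beta-11f+2\kappa) &&\text{if } v\in C.\label{mC}
\end{align}
This difference is at most $0$ for $v\in X$ and at least $0$ for $v\notin X$. The term with $\varepsilon$ has absolute value less than $\frac12$ in \eqref{mA} and less than $1$ in \eqref{mC}.

Call a vertex $v\in X\cap C$ \textit{heavy} if $i(v)=1$ and $g(v)=4$.

\begin{Proposition}\label{p2}
Let $v\in X$.\\
1) Either $g(v)\leq3$ or $v$ is heavy.\\
2) If $v\in C$ and $f(v)=0$, then $g(v)+\beta(v)\leq2$.\\
3) If $v$ lies in a pair, then $h(v)\leq2$.
\end{Proposition}

\begin{proof}
For $v\notin C$, formula \eqref{mA} gives $g\leq3$. For $v\in C$, formula \eqref{mC} gives $g-i+\beta\leq3$, which proves 1).

Suppose that $v\in C$ and $g-i+\beta=3$. Then $10+11\beta-11f+2\kappa\leq0$. Since $t-f\leq g\leq4$, we have $2\kappa\geq-8$, and therefore $f\geq1$. Also $v$ does not lie in a pair, since there the same expression equals $1$.

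Thus $g-i+\beta\leq2$ in the situations 2) and 3). In 2) we have $i=0$, since otherwise $g\geq t\geq4$. In 3) we have $i=0$ and $g=h$.
\end{proof}

By 2), no bare component of $G[X]$ is a $C_5$. Let $Z$ be the set of vertices of $C$ that are isolated in $G[X]$. Again by 2), $h(z)\leq1$ for all $z\in Z$.

Call a vertex $v\in C\setminus X$ \textit{closing} if $h(v)=0$ and its component in $G[X\cup\{v\}]$ is a bare $C_5$. The other four vertices of this cycle form a path, which is a component of $G[X]$.

\begin{Proposition}\label{p3}
Let $v\notin X$.\\
1) If $v\notin C$, then $g(v)\geq4$. If $v\in C$, then $g(v)\geq3-\beta(v)\geq2$.\\
2) If $v\in C$, $g(v)\leq3$ and $h(v)=0$, then $t(v)=3$ or $v$ is closing.\\
3) If $v$ is closing, then no member of $\SSS(X)$ meets its path.
\end{Proposition}

\begin{proof}
Part 1) is immediate from \eqref{mA} and \eqref{mC}.

2) If $\beta=1$, then $t=g\geq2$, so $v$ is closing. If $\beta=0$, then \eqref{mC} forces $g=3$, $i=0$ and $10-11f+2\kappa\geq0$. Here $t\geq3$, so $\kappa\leq0$. Hence $f=0$ and $t=3$.

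3) Suppose that a vertex $w$ of the path lies in a member of $\SSS(X)$. Replace $w$ by $v$ in $X$. One path on four vertices of $C$ is replaced by another, so only the term $|\SSS(X)|$ of $\Phi$ can change. Adding $v$ does not change $\SSS$, because $h(v)=i(v)=0$. Removing $w$ then destroys a member of $\SSS$. It creates none, because $d(w)\geq4$ and $w$ has only two neighbors in $X\cup\{v\}$. So $\Phi$ decreases, a contradiction.
\end{proof}

In particular $X$ is nonempty, since for $X=\emptyset$ all gains would be zero.

Let $P$ be the set of vertices of $C\setminus X$ with exactly one neighbor outside $X$. For $y\in P$ the number $t(y)$ is odd and at least $3$, so $\beta(y)=0$ and $g(y)\geq3$. For every $v\notin X$ we have $f(v)=|N(v)\cap Z|$ and
$$h(v)=|\{H\in\HH: H\setminus X=\{v\}\}|+|N(v)\cap P|.$$
Consequently, for $v\notin X$,
\begin{equation}\label{rest}
\begin{split}
\ell(v)-g(v)={}&|N(v)\setminus(X\cup P)|+|N(v)\cap Z|\\
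&+|\{H\in\HH: v\in H,\ |H\setminus X|\geq2\}|.
\end{split}
\end{equation}

Define a smaller system $(G',C',\HH')$. Let $G'=G-(X\cup P)$ and
$$C'=\{v\in C\cap V(G'):\ g(v)\geq4,\ h(v)=i(v)=0\}.$$
The family $\HH'$ has members of two kinds:
\begin{itemize}
\item $H\setminus X$, for each $H\in\HH$ with $|H\setminus X|\geq2$ and $H\cap P=\emptyset$;
\item $N(z)$, for each $z\in Z$ with $N(z)\cap P=\emptyset$.
\end{itemize}

\begin{Proposition}\label{p4}
The system $(G',C',\HH')$ is $(q-4)$-admissible.
\end{Proposition}

\begin{proof}
By \eqref{rest}, the new load of $v$ is at most $\ell(v)-g(v)$. This is at most $(q-1)-4$ for $v\notin C$, at most $(q-3)-2$ for $v\in C\setminus C'$, and at most $(q-3)-4$ for $v\in C'$.
\end{proof}

By minimality, the new system has a good coloring with the colors $5,\dots,q$. Fix such a coloring, with its list of defective vertices and their assigned sets. Let $u_1,\dots,u_m$ be, in the order of that list, the defective vertices whose assigned sets are of the second kind, say $N(z_1),\dots,N(z_m)$. By \eqref{chain}, $u_j$ is adjacent to $z_j$ and is not adjacent to $z_k$ for $k<j$. In particular the vertices $z_j$ are distinct.

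\begin{Lem}\label{l2}
There are an independent set $D$ of heavy vertices and a proper coloring of $G[X\setminus D]$ with the colors $1,2,3,4$ such that $S\cap(X\setminus D)$ is oddly colored for each of the following sets $S$:\\
a) the members of $\SSS(X)$;\\
b) $N(w)$, where $w\in X\cap C$ and $t(w)\geq2$;\\
c) $N(v)$, where $v$ is closing;\\
d) $N(u_1),\dots,N(u_m)$.
\end{Lem}

We now deduce Lemma \ref{l1} from Lemma \ref{l2}. Only $P$ and $D$ remain uncolored, and they will receive colors from $5,\dots,q$. The vertices of $D$ have all their neighbors in $X\setminus D$. Call a vertex $w\in X\cap C$ with $t(w)=1$ a \textit{leaf}.

\medskip
\textbf{Coloring $P$.} Color the vertices of $P$ one at a time, properly, so that $S\setminus X$ becomes oddly colored for each of the following sets $S$ that meets $P$:
\begin{itemize}
\item the sets $H\in\HH$ with $|H\setminus X|\geq2$;
\item the sets $N(z)$ with $z\in Z$;
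\item the sets $N(u)$ with $u\in V(G')$.
\end{itemize}
Each such set forbids at most one color, and only at its last vertex in $P$. Let $y\in P$, and let $u$ be its neighbor outside $X$. If $u\notin P$, then $u$ forbids at most two colors and contributes $1$ to \eqref{rest}. If $u\in P$, it forbids at most one color and contributes $0$. So at most $\ell(y)-g(y)+1\leq q-5$ colors are forbidden, out of $q-4$.

\medskip
\textbf{Coloring $D$.} Color the vertices of $D$ one at a time, so that $S\setminus(X\setminus D)$ becomes oddly colored for each of the following sets $S$ that meets $D$:
\begin{itemize}
\item the sets $H\in\HH$ with $H\not\subseteq X$;
\item the neighborhoods of leaves.
\end{itemize}
Let $y\in D$. Since $N(y)\subseteq X$, the number $h(y)$ counts exactly the sets $H\in\HH$ with $y\in H\subseteq X$. Also $y$ is adjacent to at most $f(y)$ leaves. So at most
$$\ell(y)-t(y)-h(y)+f(y)=\ell(y)-4\leq q-7$$
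colors are forbidden.

\begin{Proposition}\label{p5}
The resulting coloring of $(G,C,\HH)$ is good.
\end{Proposition}

\begin{proof}
The coloring is proper, and the colors $1,2,3,4$ occur only on $X\setminus D$. We use the last fact of Remark \ref{r2} with the palettes $\{1,2,3,4\}$ and $\{5,\dots,q\}$.

Let $H\in\HH$. If $H\subseteq X$, then a) applies. If $H\not\subseteq X$ and $H$ meets $D$, it was handled when $D$ was colored. Otherwise the part of $H$ with colors at least $5$ is $H\setminus X$. This part is a single vertex, or was handled when $P$ was colored, or belongs to $\HH'$. So $H$ is oddly colored in all cases.

No vertex $w\in X\cap C$ is defective. If $t(w)\geq2$, then b) applies. If $w$ is a leaf, then either it has exactly one neighbor in $X\setminus D$, or $N(w)$ was handled when $D$ was colored. If $w\in Z$, then $N(w)$ belongs to $\HH'$ or was handled when $P$ was colored.

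Now let $v\in C\setminus X$. Such a vertex has no neighbor in $D$. It is therefore not defective in any of the following cases:
\begin{itemize}
\item $t(v)$ is odd, which includes all $v\in P$;
\item $i(v)=1$, by a);
\item $v$ is closing, by c);
\item $v\notin P$ and $v$ has a neighbor in $P$.
\end{itemize}
By Statement \ref{p3}, a defective vertex $v$ is thus of one of two types. In the first type, $H\setminus X=\{v\}$ for some $H\in\HH$, and we assign this $H$ to $v$. In the second type, $v\in C'$. Then $N(v)\setminus X$ is the neighborhood of $v$ in $G'$ and is nonempty, so $v$ is defective in $G'$ as well. By d), its assigned set is not of the second kind. So that set is $H\setminus X$ for some $H\in\HH$, and we assign this $H$ to $v$.

List the vertices of the first type in any order, and after them those of the second type in their order from $G'$. All listed vertices lie outside $X$, so \eqref{chain} holds.
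\end{proof}

This contradicts the choice of the counterexample. It remains to prove Lemma \ref{l2}.

\section*{The second part.}

We first describe the components of $G[X]$ in which a $C_5$ contributes to some $f(u)$.

\begin{Proposition}\label{p6}
Let $u\in X$, and let a bare component $Q=C_5$ of $G[X\setminus\{u\}]$ contain a neighbor of $u$. Then $u$ has exactly one neighbor $a$ in $Q$. The component of $G[X]$ containing $Q$ lies in $C$ and consists of $Q$, the edge $au$, and a graph $Q'$ containing $u$, where $Q'$ is $K_1$ or $C_5$.
\end{Proposition}

\begin{proof}
Every neighbor $a\in Q$ of $u$ has $t(a)=3$. So $f(a)\geq1$ by part 2) of Statement \ref{p2}.

Suppose that $u$ has at least two neighbors in $Q$. Then deleting any such neighbor $a$ leaves the component connected, so what remains must be a $C_5$. This means that in $Q-a$ the vertex $u$ is adjacent exactly to the two ends of the path. As this holds for every neighbor $a$, the vertex $u$ is adjacent to all of $Q$, which contradicts the previous sentence.

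So $a$ is unique. The path $Q-a$ is not bare, and hence the component of $G[X\setminus\{a\}]$ containing $u$ is bare.
\end{proof}

Call such components \textit{special}. In every other component, $f(v)$ is the number of leaves adjacent to $v$.

\begin{proof}[Proof of Lemma \ref{l2}]
By a \textit{constraint} we mean an edge of $G[X]$, or the intersection with $X$ of a set listed in a), b) or d). An edge is oddly colored exactly when its ends have different colors. So it suffices to satisfy c) and to make the intersection of every constraint with $X\setminus D$ oddly colored.

Two kinds of components of $G[X]$ are colored at once.
\begin{itemize}
\item The path of a closing vertex receives four different colors. This gives c).
\item Consider a component that is a cycle contained in $C$. Its length is not $5$, so it is a sum of threes and fours. We color the cycle with blocks $123$ and $1234$. Any three consecutive vertices then have different colors.
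\end{itemize}
No member of $\SSS(X)$ meets these components, by part 3) of Statement \ref{p3} and part 2) of Statement \ref{p2}, respectively. Their edges and their constraints of type b) are satisfied, and we disregard them.

The other vertices of $X$ will be removed one at a time. A removed vertex \textit{takes} all constraints that contain it and have not yet been taken. A removal is \textit{regular} if it takes at most three constraints.

\medskip
\textbf{1) The set $Z$.} Remove $z_1,\dots,z_m$ in this order, and then the rest of $Z$. Each of these vertices lies in at most one member of $\SSS(X)$. Among the constraints of type d), the vertex $z_k$ takes only $N(u_k)\cap X$: the earlier ones are already taken, and the later ones do not contain $z_k$. So these removals are regular, and all constraints of type d) are now taken.

\medskip
\textbf{2) Special components.} Use the notation of Statement \ref{p6}. The sets $N(a)\cap X$ and $N(u)\cap X$ have odd size, and this component will contain no vertex of $D$. So we disregard these two sets.

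Every other vertex of the component has $t=2$ and $f=0$, because deleting it leaves a tree on five vertices or a connected graph on nine. Hence it has $h=0$. Remove the vertices $w_1,w_2,w_3,w_4$ of the path $Q-a$ in order. They take, respectively, the constraints
\begin{align*}
&aw_1,\ w_1w_2,\ \{w_1,w_3\}; && w_2w_3,\ \{a,w_2\},\ \{w_2,w_4\};\\
&w_3w_4,\ \{w_3,a\}; && w_4a.
\end{align*}
If $Q'=C_5$, do the same with $Q'-u$. Neither $a$ nor $u$ is heavy, since each has $t\leq3$. From $g(a)=2+h(a)\leq3$ we get $h(a)\leq1$, and also $h(u)\leq g(u)\leq3$. So we can remove $a$, which takes the edge $au$, and then $u$, both regularly.

\medskip
\textbf{3) Leaves.} Remove all remaining leaves. A leaf in a pair takes at most one edge and $h\leq2$ members of $\SSS(X)$. Any other leaf has $f=0$, so $1+h=g\leq2$. It takes at most one edge, one constraint of type b), and one member of $\SSS(X)$. These removals are regular.

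\medskip
\textbf{4) Links.} After step 3), a constraint $N(w)\cap X$ of type b) can be untaken only if $f(w)=0$. Part 2) of Statement \ref{p2} then gives $t(w)=2$ and $h(w)=0$. Call the remaining vertices $w\in C$ with $t(w)=2$ and $f(w)=0$ \textit{links}. The links induce disjoint paths, since a cycle of links would be a component that we have already colored.

Take a maximal such path $w_1\dots w_s$, and remove its vertices in order. The vertex $w_1$ takes two edges and, if $s\geq2$, the set $N(w_2)\cap X$. Each later $w_j$ takes one edge and at most the two sets $N(w_{j\pm1})\cap X$. These removals are regular. If $s\geq2$, all sets $N(w_j)\cap X$ are now taken. If $s=1$, the two-element set $N(w_1)\cap X$ may stay untaken, but both edges at $w_1$ are taken. Do this for every path of links.

\medskip
\textbf{5) The rest.} Let $v$ be a remaining vertex. It lies in at most $h(v)$ untaken members of $\SSS(X)$. Each neighbor of $v$ in $X$ that is not a leaf accounts for at most one more untaken constraint, namely an edge or a two-element set left in step 4). There are no others. So $v$ lies in at most $t(v)-f(v)+h(v)=g(v)$ untaken constraints, and all of them have even size.

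Make regular removals as long as possible. If vertices remain but none can be removed regularly, then by Statement \ref{p2} each of them is heavy and lies in exactly four untaken constraints. In that case remove any one of them, put it into $D$, and continue.

Suppose that $y$ is put into $D$ and takes a constraint $K$. Every other vertex of $K$ is still present and now lies in at most three untaken constraints, so it will be removed regularly. Thus $K\cap D=\{y\}$. It follows that $K\setminus D$ has odd size and is oddly colored in any coloring. It also follows that $D$ is independent, since an edge inside $D$ would have been taken by one of its ends.

\medskip
Finally, color the regularly removed vertices in the reverse order of their removal. If $v$ took a constraint $K$, then all other vertices of $K\setminus D$ are already colored when we reach $v$. So $K$ forbids at most one color at $v$, and one of the four colors is available. This proves Lemma \ref{l2}, and with it Lemma \ref{l1} and Theorem \ref{t1}.
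\end{proof}

\section*{List theorem proof}

The notation of this section is independent of the previous ones. Put $\lambda=6$ in case 1) of Theorem \ref{t2} and $\lambda=15$ in case 2). Every vertex $v$ of positive even degree $d$ then satisfies
\begin{equation}\label{lists}
|L(v)|\geq\frac d2+6+\lambda+\frac{3(d-2)}{\lambda}.
\end{equation}
Indeed, the right side is $d+11$ for $\lambda=6$. For $\lambda=15$ it is $0.7d+20.6$, which is less than $66$ when $d\leq64$ and less than $d+1$ when $d\geq66$.

Call a vertex \textit{bad} if its neighborhood is nonempty and not oddly colored. A bad vertex has even degree. The \textit{odd colors} of a set are the colors occurring on it an odd number of times. Proper colorings from the lists exist, since $|L(v)|>d(v)$. Choose one with the fewest bad vertices, and suppose that some vertex $y_0$ is bad. Fix a neighbor $u$ of $y_0$.

Let $s(y)$ be the number of odd colors of $N(y)\setminus\{u\}$. Let $W$ be the set of vertices $y$ of positive even degree with $s(y)\leq3$. Choose $F\subseteq W$ minimizing $e(F)-\frac52|F|$, and put $f(y)=|N(y)\cap F|$. Then $f\leq2$ on $F$ and $f\geq3$ on $W\setminus F$.

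Erase the colors on $F\cup\{u\}$. If $u\notin F$, color $u$ again under two requirements. Its color must differ from the colors of its neighbors outside $F$, and $N(y)$ must become oddly colored for each of its neighbors $y\in F$ with $f(y)=0$. Each neighbor forbids at most one color, so this is possible. The coloring outside $F$ is now fixed. Let $\sigma(y)$ be the number of odd colors of $N(y)\setminus F$.

\begin{Proposition}\label{p7}
1) For $v\in F$, at most $d(v)/2+2$ colors occur on $N(v)\setminus F$.\\
2) If $y\notin F$ has positive even degree, then $f(y)+\sigma(y)\geq4$.\\
3) If $f(y)=0$ and $y$ is now bad, then $y$ was bad before and $y\neq y_0$.
\end{Proposition}

\begin{proof}
1) A set of $k$ vertices with at most three odd colors carries at most $(k+3)/2$ colors. Apply this to $N(v)\setminus\{u\}$, and add one color if $u\in N(v)$.

2) The number $f(y)+\sigma(y)$ is even, so it suffices to show that it is at least $3$. If $y\in W$, then $f(y)\geq3$. Otherwise $s(y)\geq4$. The set $N(y)\setminus F$ is obtained from $N(y)\setminus\{u\}$ by deleting at most $f(y)$ vertices and adding at most one. Hence $\sigma(y)\geq3-f(y)$.

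3) By 2), we have $y\in F$. If $y$ were adjacent to $u$, then $u\notin F$, and $N(y)$ would be oddly colored by the choice of the color of $u$. So $y$ is not adjacent to $u$. Thus $y\neq y_0$ and the colors on $N(y)$ are unchanged.
\end{proof}

It is now enough to color $F$ properly so that no vertex with a neighbor in $F$ is bad. By part 3), this will decrease the number of bad vertices.

For $U\subseteq F$, call a coloring of $U$ from the lists \textit{valid} if, together with the fixed colors, it is proper and makes $N(y)$ oddly colored whenever $\emptyset\neq N(y)\cap F\subseteq U$. A restriction of a valid coloring is valid. Let $M(U)$ be the number of valid colorings of $U$, so that $M(\emptyset)=1$.

\begin{Proposition}\label{p8}
For all $U\subseteq F$ and $v\in U$ we have $M(U)\geq\lambda M(U-v)$.
\end{Proposition}

\begin{proof}
We use induction on $|U|$. Write $M=M(U-v)$. The induction hypothesis gives $M(U-v-x)\leq M/\lambda$ for every $x\in U-v$.

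By Statement \ref{p7}, each valid coloring of $U-v$ has at least
$$|L(v)|-d(v)/2-2-f(v)$$
proper extensions to $v$. Such an extension fails to be valid only if it makes some neighbor $y$ of $v$ bad, where $N(y)\cap F\subseteq U$. In that case $y$ has even degree, the set $N(y)-v$ has exactly one odd color $\gamma$, and $v$ receives $\gamma$. So a fixed $y$ causes at most $M$ failures. We show that a fixed $y\notin F$ causes at most $3M/\lambda$ failures.

If $f(y)=1$, then $\sigma(y)\geq3$ and $y$ causes no failure.

If $f(y)=2$, let $x$ be the other neighbor of $y$ in $F$. Here $\sigma(y)\geq2$. A failure requires that $\sigma(y)=2$ and that $x$ has one of these two odd colors. So there are at most $2M(U-v-x)$ failures.

If $f(y)\geq3$, fix two neighbors $x_1,x_2\in F-v$ of $y$. There are three possibilities.

a) The color of $x_1$ is not $\gamma$. Then $N(y)-v-x_1$ has exactly two odd colors, and $x_1$ has one of them.

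b) Both $x_1$ and $x_2$ have the color $\gamma$. Then $N(y)-v-x_1$ has no odd color, and $x_1$ has the color of $x_2$.

c) The color of $x_1$ is $\gamma$ and the color of $x_2$ is not. Then $N(y)-v-x_2$ has exactly two odd colors, and $x_2$ has the one that differs from the color of $x_1$.

A coloring of $U-v-x_1$ extends to at most two failures of types a) and b) together, since these types require different numbers of odd colors. A coloring of $U-v-x_2$ extends to at most one failure of type c). The total is at most $3M/\lambda$, as claimed.

Summing over the neighbors of $v$, and using $f(v)\leq2$ and \eqref{lists}, we obtain
$$M(U)\geq\Bigl(|L(v)|-\frac{d(v)}2-2-2f(v)-\frac{3\,(d(v)-f(v))}{\lambda}\Bigr)M\geq\lambda M. \qedhere$$
\end{proof}

Thus $M(F)\geq\lambda^{|F|}>0$, and a valid coloring of $F$ gives a proper coloring of $G$ with fewer bad vertices. This contradiction proves Theorem \ref{t2}. The corollary follows from Theorem \ref{t1} and from case 2) of Theorem \ref{t2} with all lists equal to $\{1,\dots,\Delta+1\}$.

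\section*{Bibliography}

[1] R.\,L.\,Brooks, \textit{On colouring the nodes of a network}, Proc. Cambridge Philos. Soc. 37 (1941), 194--197.

[2] L.\,Lov\'asz, \textit{On decomposition of graphs}, Studia Sci. Math. Hungar. 1 (1966), 237--238.

[3] B.\,Montgomery, \textit{Dynamic Coloring}, Ph.D. Dissertation, West Virginia University, 2001.

[4] N.\,V.\,Gravin, \textit{Non-degenerate colorings in the Brook's Theorem}, arXiv:0812.0372.

[5] M.\,Petru\v{s}evski, R.\,\v{S}krekovski, \textit{Colorings with neighborhood parity condition}, Discrete Appl. Math. 321 (2022), 385--391.

[6] Y.\,Caro, M.\,Petru\v{s}evski, R.\,\v{S}krekovski, \textit{Remarks on odd colorings of graphs}, Discrete Appl. Math. 321 (2022), 392--401.

[7] E.-K.\,Cho, I.\,Choi, H.\,Kwon, B.\,Park, \textit{Brooks-type theorems for relaxations of square colorings}, arXiv:2302.06125.

[8] T.\,Dai, Q.\,Ouyang, F.\,Pirot, \textit{New bounds for odd colourings of graphs}, Electron. J. Combin. 31(4) (2024), P4.57.

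[9] D.\,W.\,Cranston, C.-H.\,Liu, \textit{Proper conflict-free coloring of graphs with large maximum degree}, arXiv:2211.02818.

[10] C.-H.\,Liu, B.\,Reed, \textit{Asymptotically optimal proper conflict-free colouring}, arXiv:2401.02155.

[11] C.-H.\,Liu, B.\,Reed, \textit{Peaceful colourings}, arXiv:2402.09762.

[12] Q.\,Chuet, T.\,Dai, Q.\,Ouyang, F.\,Pirot, \textit{New bounds for proper $h$-conflict-free colourings}, arXiv:2505.04543.

[13] M.\,Kashima, R.\,\v{S}krekovski, R.\,Xu, \textit{Degree-choosability of proper conflict-free list coloring of sparse graphs}, arXiv:2601.15611.

[14] D.\,W.\,Cranston, L.\,Rabern, \textit{Brooks' Theorem and beyond}, arXiv:1403.0479.

[15] M.\,Rosenfeld, \textit{Another approach to non-repetitive colorings of graphs of bounded degree}, Electron. J. Combin. 27(3) (2020), P3.43.

[16] I.\,M.\,Wanless, D.\,R.\,Wood, \textit{A general framework for hypergraph colouring}, arXiv:2008.00775.

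\end{document}
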